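\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cc}{{\bm{c}}}
\newcommand{\xx}{{\bm{x}}}
\newcommand{\uu}{{\bm{u}}}
\newcommand{\one}{\bm{1}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\epsilon}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\cub}{\operatorname{cub}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{Sums of cubes without automorphy or GRH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang has shown that sums of three nonnegative cubes have positive lower density, and that almost all integers $a\not\equiv\pm4\bmod 9$ are sums of three cubes. He assumes automorphy and GRH for several families of Hasse--Weil $L$-functions, the Square-free Sieve Conjecture, and two mean-value estimates predicted by the Ratios Conjectures. We show that the mean-value estimates, stated for finite sums, suffice on their own. The mean-square bound alone gives $O(X^3)$ solutions to $x_1^3+\dots+x_6^3=0$ in $[-X,X]^6$, and hence positive density. Together with a qualitative first-moment bound, it gives the Hooley--Manin asymptotic and the result on almost all integers.
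\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F_0=x^3+y^3+z^3$. One expects $F_0(\ZZ_{\ge0}^3)$ to have positive density, and $F_0(\ZZ^3)$ to contain every integer $a\not\equiv\pm4\bmod 9$. Unconditional methods, such as Wooley's \cite{Wo}, produce $\gg A^\theta$ elements of $F_0(\ZZ_{\ge0}^3)$ up to $A$ for some $\theta<1$. Hooley \cite{Ho2,Ho3} and Heath-Brown \cite{HB2} obtained every $\theta<1$ from analytic continuation and the Grand Riemann Hypothesis (GRH) for certain Hasse--Weil $L$-functions. Wang \cite{W} then proved the first theorem below. The second is our main result.

\begin{theorem*}[Wang]
Assume automorphy and GRH for certain Hasse--Weil $L$-functions, the Square-free Sieve Conjecture for a certain discriminant, and two mean-value estimates of Ratios type. Then $F_0(\ZZ_{\ge0}^3)$ has positive lower density, and $F_0(\ZZ^3)$ contains $100\%$ of integers $a\not\equiv\pm4\bmod9$.
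\end{theorem*}

\begin{theorem*}
Both conclusions follow from the two mean-value estimates alone, in the form of Conjectures~\ref{M2} and~\ref{M1}. The first conclusion needs only Conjecture~\ref{M2}.
\end{theorem*}

There are two close precedents. Over $\FF_q[t]$, where GRH and the square-free sieve are theorems, Browning, Glas and Wang \cite{BGW} deduced positive density from the Ratios Conjecture alone. Over $\ZZ$, Wang \cite{WL} replaced GRH by a large sieve hypothesis in the theorem of Hooley and Heath-Brown, where a factor $A^\eps$ may be lost.

We turn to precise statements. Fix $F=F_1x_1^3+\dots+F_6x_6^3$ with nonzero integers $F_i$. Let $V\subset\mathbb{P}^5_\QQ$ be the hypersurface $F=0$, and $V_\cc$ its section by $\cc\cdot\xx=0$. Let $\Delta\in\ZZ[\cc]$ be the discriminant of $V_\cc$ (see \S\ref{SEC:background}), and put
\[
\mc S=\{\cc\in\ZZ^6:\Delta(\cc)\ne0\},\qquad \mc S(Z)=\mc S\cap[-Z,Z]^6 .
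\]
Let $N_F(X)$ count the integral zeros of $F$ in $[-X,X]^6$. For $w\in C_c^\infty(\RR^6)$, let
\[
E_{F,w}(X)=\sum_{\xx\in\ZZ^6:\,F(\xx)=0}w(\xx/X)-\mathfrak S_F\,\sigma_{\infty,F,w}X^3-\sum_{L}\sum_{\xx\in L\cap\ZZ^6}w(\xx/X).
\]
Here $\mathfrak S_F$ is the singular series, $\sigma_{\infty,F,w}=\lim_{\eps\to0}(2\eps)^{-1}\int_{|F|\le\eps}w$, and $L$ runs over the finitely many $3$-dimensional subspaces of $\QQ^6$ on which $F$ vanishes. The Hooley--Manin conjecture asserts that $E_{F,w}(X)=o(X^3)$. Call $w$ \emph{clean} if $x_1\cdots x_6\ne0$ on its support.

Let $L(s,V)$ and $L(s,V_\cc)$ be the Hasse--Weil $L$-functions of the primitive middle cohomology of $V$ and $V_\cc$, normalized as in \cite[\S3.1]{W}. We use them only as Euler products on $\operatorname{Re}s>1$. For $\cc\in\mc S$, define $a_\cc(n)$ by
\[
\sum_{n\ge1}a_\cc(n)n^{-s}=\frac{1}{\zeta(2s)\,L(s+1/2,V)\,L(s,V_\cc)} .
\]

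\begin{conjecture}[Mean square]\label{M2}
For each $\nu\in C_c^\infty(\RR_{>0})$ there exists $A>0$ such that, for $1\le N\le Z^3$ and $t\in\RR$,
\[
\sum_{\cc\in\mc S(Z)}\Bigl|\sum_{n\ge1}\nu(n/N)\,a_\cc(n)\,n^{-1/2-it}\Bigr|^2\ll_\nu(1+|t|)^AZ^6 .
\]
\end{conjecture}

This is contained in \cite[Conjecture~6.9]{W}. It follows from Wang's hypothesis (R2') by Mellin inversion and nothing else \cite[proof of Proposition~6.10]{W}.

\begin{theorem}\label{T1}
Assume Conjecture~\ref{M2}. Then $E_{F,w}(X)\ll X^3$ for every clean $w$. If $F=x_1^3+\dots+x_6^3$, then $N_F(X)\ll X^3$, and $F_0(S^3)$ has positive lower density whenever $S\subseteq\ZZ_{\ge0}$ does.
\end{theorem}

Thus two of the three hypotheses of \cite[Theorem~1.3]{W} can be deleted. One is the Square-free Sieve Conjecture. The other, (HW2), is automorphy and GRH for $\zeta(s)$, for $L(s,V)$, and for every $L(s,V_\cc)$ together with its tensor, symmetric and exterior squares.

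For an asymptotic formula, Wang adds a first-moment hypothesis (RA1$o$), whose statement presupposes (HW2). We use its counterpart for finite sums.

\begin{conjecture}[Mean]\label{M1}
Fix $q\ge1$, $\bm b\in\ZZ^6$ and $W\in C_c^\infty(\RR^6\times\RR_{>0})$. As $Z\to\infty$,
\[
\sum_{\cc\in\mc S:\ \cc\equiv\bm b\bmod q}\ \sum_{n\ge1}W(\cc/Z,n/Z^3)\,a_\cc(n)\,n^{-1/2}=o(Z^6).
\]
\end{conjecture}

\begin{theorem}\label{T2}
Assume Conjectures~\ref{M2} and~\ref{M1}. Then $E_{F,w}(X)=o(X^3)$ for every clean $w$. If $F=x_1^3+\dots+x_6^3$, then this holds for all $w\in C_c^\infty(\RR^6)$, and $100\%$ of integers $a\not\equiv\pm4\bmod9$ lie in $F_0(\ZZ^3)$.
\end{theorem}

The hypotheses of \cite[Theorem~1.6]{W} imply Conjecture~\ref{M1}, by \cite[Proposition~6.13 and Lemma~6.15]{W}. So Theorem~\ref{T2} strengthens that theorem and \cite[Corollary~1.7]{W}.

Our results remain conditional. We have not been able to prove either conjecture, even under GRH, and we obtain no power saving. The usual derivation of the conjectures from ratios near the critical line does use GRH. The conjectures themselves, however, are insensitive to individual $L$-functions: since $a_\cc(n)\ll_\eps n^\eps$, neither changes if $O(Z^{2.9})$ vectors are deleted from each box.

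\subsection{Proof overview}

The delta method leads to sums of complete exponential sums $s_\cc(n)$, with $|\cc|\ll Z$ and $n\ll Z^3$, where $Z=X^{1/2}$. Write $s_\cc=a_\cc*b_\cc$. We must control $b_\cc$ unconditionally, without losing a logarithm. The series $\sum b_\cc(d)d^{-1/2}$ fails to converge absolutely, because $b_\cc(p^2)$ is essentially a coefficient of an exterior square $L$-function. This is the principal use of (HW2) in \cite[Theorem~1.3]{W}.

We split the primes at $y=Z^{1-\eta}$. For primes up to $y$, the additive large sieve on $(\RR/\ZZ)^6$ saves a power on average over $\cc$ (\S\ref{SEC:factor}). The primes in $(y,Z^{3/2}]$ have bounded harmonic mass, which is enough for Theorem~\ref{T1}. For Theorem~\ref{T2} they must contribute $o(1)$. If $p>Z^{1+\eta}$, then the cofactor of $p^2$ is below $y$. We can then reassemble $s_\cc$, apply Poisson summation in $\cc$, and use the stratification of Fouvry, Katz and Laumon (\S\ref{SEC:poisson}). The two methods meet exactly at $p=Z$, and the gap between them costs $O(\eta)$.

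Large primes with $p^2\mid\Delta(\cc)$ are a second obstacle. In \S\ref{SEC:squares} we show, by a multiplicative smoothing argument, that they are rare enough for our purposes. \S\ref{SEC:end} assembles the proofs. The unconditional estimates that we take from \cite{W} are collected in \S\ref{SEC:background}.

\subsection{Conventions}

Implied constants may depend on $F$, $\eps$, $\eta$ and fixed weights. The letters $\eps$ and $\delta$ denote, respectively, an arbitrarily small and a sufficiently small positive constant. Both may change from line to line, and $\delta$ may depend on $\eta$. We take $Z$ large. We write $|\cc|=\max|c_i|$ and $e_q(x)=e^{2\pi ix/q}$. Let $\mc S^\circ(Z)$ be the set of $\cc\in\mc S(Z)$ with $c_1\cdots c_6\ne0$. Put
\[
\EE_Z[\phi]=Z^{-6}\sum_{\cc\in\mc S(Z)}\phi(\cc),\qquad\norm{\phi}=\EE_Z[|\phi|^2]^{1/2},\qquad\norm{\phi}_\circ=\norm{\phi\one_{\mc S^\circ(Z)}}.
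\]
The \emph{density} of a set $\mc B$ is $\EE_Z[\one_{\mc B}]$. The mean of a periodic function $\phi$ on $\ZZ^6$ is $\langle\phi\rangle$.

\emph{Dyadic} numbers are $1,2,4,\dots$. Fix a smooth $\nu\ge0$, supported on $[1/2,2]$, with $\sum_{N\text{ dyadic}}\nu(x/N)=1$ for $x\ge1$. For an arithmetic function $f$, let
\[
f[N,t]=\sum_n\nu(n/N)f(n)n^{-1/2-it},\qquad f[N]=f[N,0].
\]
Suppose that $W$ is smooth and supported on $[1/2,2]$, and that $|W^{(j)}|\le\omega$ for $0\le j\le J$, where $J\ge2$. For $k\le3$, dyadic decomposition and Mellin inversion give
\begin{equation}\label{sep}
\sum_n\frac{(f_1*\dots*f_k)(n)}{n^{1/2+it}}W(n/N)\ll_J\omega\sum_{\substack{N_i\text{ dyadic}\\N_1\cdots N_k\asymp N}}\int_\RR\frac{d\tau}{(1+|\tau|)^J}\prod_{i\le k}|f_i[N_i,t+\tau]| .
\end{equation}
Each term on the right bounds the corresponding dyadic piece on the left. Any $k-1$ of the $N_i$ leave $O(1)$ choices for the remaining one.

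\section{Background on delta and local factors}\label{SEC:background}

Everything in \S\S\ref{SEC:background}--\ref{SEC:poisson} is unconditional. Let $P_m(y_1,\dots,y_m)=\prod(\sqrt{y_1}\pm\dots\pm\sqrt{y_m})$, an integral form. We have
\[
\Delta(\cc)=\kappa P_6(c_1^3/F_1,\dots,c_6^3/F_6),
\]
with $\kappa\in\QQ^\times$ normalized as in \cite[\S2]{W}. The form $\Delta$ is absolutely irreducible of degree $48$, and each $c_i^{48}$ occurs in it. Fix $p_0$ such that $6$, $\kappa$ and all $F_i$ are units at every prime $p>p_0$. For $\cc\in\ZZ^6$, let
\[
s_\cc(n)=n^{-7/2}\sum_{a\in(\ZZ/n\ZZ)^\times}\ \sum_{\xx\bmod n}e_n(aF(\xx)+\cc\cdot\xx).
\]
This is multiplicative in $n$, and $|s_\cc(n)|\le n^{7/2}$. For a function $\Omega$ on $\RR^6\times\RR_{>0}$, put
\[
\Sigma_Z(\Omega)=Z^{-6}\sum_{\cc\in\mc S}\sum_{n\ge1}s_\cc(n)n^{-1/2}\,\Omega(\cc/Z,n/Z^3).
\]

\begin{proposition}[Wang]\label{delta}
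Let $w$ be clean. There is a smooth function $\Omega(\uu,r)$, vanishing for large $r$, such that $E_{F,w}(X)/X^3=\Sigma_{X^{1/2}}(\Omega)+O(X^{-1/5})$. For $\uu\ne\bm0$ and integers $j,B\ge0$, it satisfies
\begin{equation}\label{Omega}
(r\partial_r)^j\Omega(\uu,r)\ll_{j,B}(r+|\uu|)^{-2}(1+|\uu|)^{-B}\bigl(1+|\uu|\,|\Delta(\uu/|\uu|)|/r\bigr)^{-B}.
\end{equation}
\end{proposition}

This is \cite[(2.10), Proposition~2.4, Theorem~2.5 and Proposition~8.1]{W}, which rest on \cite{DFI,HB1,WS}. In the notation there, $\Omega(\cc/Z,n/Z^3)=(Z^3/n)^2J_{\cc,X}(n)$ with $Z=X^{1/2}$. By \cite[(8.2)]{W}, this defines a function $\Omega$ independent of $X$.

Let $\lambda_V(n)$ and $\lambda_\cc(n)$ be the coefficients of $L(s,V)$ and $L(s,V_\cc)$. For $p\nmid\Delta(\cc)$, let $\lambda^\wedge_\cc(p)=\lambda_\cc(p)^2-\lambda_\cc(p^2)$. This is the normalized trace of Frobenius on $\bigwedge^2H^3(V_\cc)$, and depends only on the image of $\cc$ in $\mathbb P^5(\FF_p)$. Let $\sq(n)$ and $\cub(n)$ be the square-full and cube-full parts of $n$, with $\sq(0)=0$.

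\begin{proposition}\label{local}
Let $\cc\in\mc S$ and let $p$ be prime.
\begin{enumerate}
\item Each local factor of $L(s,V)$ or $L(s,V_\cc)$ is a product of $O(1)$ terms $(1-\alpha p^{-s})^{-1}$ with $|\alpha|\le1$.
\item If $p\nmid\Delta(\cc)$, then $s_\cc(p)=-\lambda_\cc(p)-p^{-1/2}\lambda_V(p)$. The mean $\bar\lambda_p$ of $\lambda^\wedge_\cc(p)$ over the classes $\cc\bmod p$ with $p\nmid\Delta(\cc)$, if there are any, is $1+O(1/p)$.
\item We have $s_\cc(p)\ll1$ unless $p$ divides both $\Delta(\cc)$ and $\nabla\Delta(\cc)$. We have $s_\cc(p^2)\ll1$ unless $p^2\mid\Delta(\cc)$. We have $s_\cc(p^l)=0$ for $l\ge2+v_p(\Delta(\cc))$.
\item $n^{-1/2}|s_\cc(n)|\ll n^\eps\prod_{j\le6}\min\bigl(n^{1/6},\gcd(\cub(n),\sq(c_j))^{1/4}\bigr)$.
\item Given $p$ and $\eps$, there exists $l$ such that $L_p(s,V_\cc)$ is constant on all but at most $\eps p^{6l}$ of the classes $\cc\bmod p^l$.
\end{enumerate}
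\end{proposition}

For (1) and (2), see \cite[\S\S2, 3.1, 6.1]{W}. Parts (3), (4) and (5) are \cite[Lemma~9.1, Proposition~9.11 and Lemma~4.4]{W}. Part (4) goes back to \cite{Ho2,HB2}, and (5) to Kisin \cite{Ki}.

Call $p$ \emph{degenerate} for $\cc$ if it divides both $\Delta(\cc)$ and $c_1\cdots c_6\,\partial_{c_1}\Delta(\cc)$.

\begin{lemma}\label{degen}
\begin{enumerate}
\item The $\cc$ with a degenerate prime $p>P$ have density $\ll P^{-1}+Z^{-1}$.
\item If $p^2\nmid\Delta(\cc)$, then $s_\cc(p^l)\ll1$ for all $l$.
\item Suppose that $p>p_0$ is nondegenerate and $p^2\mid\Delta(\cc)$. Then $s_\cc(p^l)\ll p^{l/2}$, and there are units $\lambda,x_1,\dots,x_6$ modulo $p^2$ with $F_ix_i^2\equiv\lambda c_i$ and $F(\xx)\equiv0\bmod p^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two equations for degeneracy define a locus of codimension $2$. So (1) is Ekedahl's sieve, in the form \cite[Theorem~3.3]{Bh}.

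Let $p>p_0$ divide $\Delta(\cc)$. If $p\mid c_j$, then $\Delta(\cc)/\kappa$ is a square modulo $p^3$, because $P_6$ is symmetric and $P_6(y_1,\dots,y_5,0)=P_5^2$. Hence $p^2\mid\Delta(\cc)$.

Now suppose that $p\nmid c_1\cdots c_6$. Put $\lambda=x_1=c_1/F_1$, and solve $F_ix_i^2=\lambda c_i$ in the unramified quadratic extension of $\ZZ_p$. Then
\[
\Delta(\lambda\cc)=\kappa\prod(F_1x_1^3\pm F_2x_2^3\pm\dots\pm F_6x_6^3).
\]
Each factor has unit derivative with respect to the first argument of $\Delta$. So $p$ is degenerate exactly when at least two factors vanish modulo $p$, and then $p^2\mid\Delta(\cc)$. Part (2) now follows from Proposition~\ref{local}(3), the primes $p\le p_0$ being harmless.

In (3), exactly one factor vanishes modulo $p$. After changing signs it is $F(\xx)$, and it vanishes modulo $p^2$. Galois conjugation fixes $x_1$ and sends $x_i$ to $\pm x_i$. By uniqueness of the vanishing factor, it fixes every $x_i$. Finally, each of the six one-variable sums in $s_\cc(p^l)$ is at most $2p^{l/2}$, by Weil's bound if $l=1$ and by stationary phase if $l\ge2$.
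\end{proof}

We also need the following case of \cite[Theorems~2.1 and~3.1]{FK}; see also \cite{KL} and \cite[\S1]{BKW}.

\begin{theorem}[Fouvry--Katz]\label{strat}
Let $\mc F$ be a lisse $\ell$-adic sheaf, pure of weight $0$, on a nonempty open subscheme $U$ of $\mathbb A^6_{\ZZ[1/\ell]}$. There are closed subschemes $\mathbb A^6_\ZZ=Y_0\supseteq Y_1\supseteq\dots\supseteq Y_6$, with $Y_j$ of relative dimension at most $6-j$, such that
\[
\sum_{\cc\in U(\FF_p)}\operatorname{tr}(\operatorname{Frob}_\cc\mid\mc F)\,e_p(\cc\cdot\xx)\ll p^{3+(j-1)/2}
\]
for all large $p$, all $1\le j\le6$ and all $\xx\in\FF_p^6\setminus Y_j(\FF_p)$.
\end{theorem}

\section{Square divisors of the discriminant}\label{SEC:squares}

From now on, fix $\eta\in(0,1/10]$ and put $y=Z^{1-\eta}$. Let $q(\cc)$ be the largest divisor of $\sq(\Delta(\cc))$ composed of primes $p\le y$. The next lemma is a variant of \cite[proof of Proposition~9.5]{W}.

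\begin{lemma}\label{smallsq}
The $\cc$ with $q(\cc)\ge Z^{1/21}$ have density $\ll Z^{-\delta}$.
\end{lemma}

\begin{proof}
Such a $q(\cc)$ has a divisor $m^2$ with $m\ge M:=Z^{1/63}$. Either $m$ has a prime factor $p\in(M,y]$, or it has a divisor in $[M,M^2]$.

In the first case, Lemma~\ref{degen}(1) handles degenerate $p$. For nondegenerate $p$, Hensel's lemma leaves $O(1)$ classes $c_1\bmod p^2$ once $c_2,\dots,c_6$ are given. The density is therefore $\ll M^{-1}+\sum_{M<p\le y}(p^{-2}+Z^{-1})\ll Z^{-\delta}$.

For the second case, let $\varrho(n)=\langle\one_{n\mid\Delta}\rangle$. Hensel's lemma and Lang--Weil give $\varrho(p^2)\ll p^{-2}$, while $\varrho(n)\ll n^{-1/48}$ by \cite[Corollary~4.2]{W}. Hence $\varrho(p^{2l})\ll p^{-3/2-l/96}$, and $\sum_mm^{1/100}\varrho(m^2)$ converges. As $M^4\le Z$, the density is $\ll\sum_{m\ge M}\varrho(m^2)\ll M^{-1/100}$.
\end{proof}

Partition $\mc S^\circ(Z)$ into three sets, which do not depend on $\eta$:
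\begin{itemize}
\item $\mc D$, the $\cc$ with a degenerate prime $p>Z^{1/2}$;
\item $\mc X$, the $\cc\notin\mc D$ with $p^2\mid\Delta(\cc)$ for some prime $p\in(Z^{1/2},Z^{7/4}]$;
\item $\mc G$, the rest.
\end{itemize}
Let $H_0=\exp((\log\log Z)^2)$. Let $\mc R$ be the set of $\cc$ none of whose coordinates has a prime factor in $(H_0,Z^{1/100}]$. Outside $\mc R$ we can extract a small prime from one variable. This device is familiar from Vaughan's work on cubes \cite{Va}; here we apply it to the dual variables.

\begin{proposition}\label{largesq}
The set $\mc X\setminus\mc R$ has density $\ll H_0^{-1/50}$.
\end{proposition}

\begin{proof}
We use only the congruences of Lemma~\ref{degen}(3), so all coordinates may be treated alike. Suppose that $c_1$ has a prime factor $k\in(H,2H]$, where $H=2^iH_0\le Z^{1/100}$. Throughout, $k$ runs over the primes in this interval, of which there are at most $H$, and $p$ runs over the primes in $(Z^{1/2},Z^{7/4}]$. Let $G=(\ZZ/p^2\ZZ)^\times$. For $T\in\{Z/H,Z\}$, $\xi\in\ZZ/p^2\ZZ$ and $\lambda\in G$, put
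\[
f_T(\xi,\lambda)=\frac1T\sum_{|c|\le T}\ \sum_{x\in G:\ x^2\equiv\lambda c}e_{p^2}(\xi x^3),\qquad\mu_p(T)=\EE_{\xi,\lambda\in G}\bigl[f_T(\xi,\lambda)^4\bigr].
\]
The function $f_T$ is real and $O(1)$. Let $\mc T\phi(\lambda)=H^{-1}\sum_k\phi(k\lambda)$.

\emph{Step 1: Reduction to a sixth moment.}
In Lemma~\ref{degen}(3) we may multiply $\lambda$ by any square. So for given $p$, the number of $\cc$ in question is at most twice the mean over $\lambda\in G$ of the number of $(k,\cc,\xx)$ with $\xx\in G^6$ and
\[
k\mid c_1,\quad|c_1/k|\le Z/H,\quad|c_2|,\dots,|c_6|\le Z,\quad F_ix_i^2\equiv\lambda c_i,\quad F(\xx)\equiv0\pmod{p^2}.
\]
Detect the last condition by $p^{-2}\sum_\xi e_{p^2}(\xi F(\xx))$. The terms with $p\mid\xi$ sum to $p^{-1}\one_{p\mid F(\xx)}\le p^{-1}\one_{p\mid\Delta(\cc)}$. A nonzero $\Delta(\cc)$ has $O(1)$ prime factors $p$. Also $\Delta$ has $O(Z^5)$ zeros in range, and $\sum1/p\ll1$. So these terms contribute $O(Z^{11/2+\eps})$ in total. By H\"older's inequality on $G^2$, the terms with $\xi\in G$ contribute
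\begin{equation}\label{holder}
\ll Z^6\sum_p\EE_{\xi,\lambda\in G}\bigl[|\mc Tf_{Z/H}(\xi,\lambda)|^6\bigr]^{1/6}\mu_p(Z)^{5/6}.
\end{equation}

\emph{Step 2: Fourth moments.}
Extending the mean to all $\xi\bmod p^2$ gives
\[
\mu_p(T)\ll T^{-4}\,\#\{|c_1|,\dots,|c_4|\le T:\ p\mid P_4(c_1^3,\dots,c_4^3)\}.
\]
This form is monic in $c_1$, and it has $O(T^2)$ integral zeros in the box \cite[(2.4)]{W}. Each nonzero value has $O(1)$ prime factors $p$. Therefore
\begin{equation}\label{mu}
\mu_p(T)\ll T^{-1}+p^{-1}\ll Z^{-1/2},\qquad\sum_p\mu_p(T)\ll1+Z^{7/4}T^{-2}\ll1 .
\end{equation}
Moreover $f_T(\xi v^3,\lambda)=f_T(\xi,\lambda v^2)$ for $v\in G$. So $\EE_\lambda[f_T(\xi,\lambda)^4]\le3\mu_p(T)$ for each $\xi\in G$.

\emph{Step 3: Smoothing.}
Let $j$ be least with $H^j\ge p^2$. Then $2\le j\ll\log Z$ and $H^j\le Z^4$. The eigenvalues of $\mc T$ are $m(\chi)=H^{-1}\sum_k\chi(k)$, for characters $\chi$ of $G$. By orthogonality and unique factorization,
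\[
\sum_\chi|m(\chi)|^{2j}\le p^2H^{-2j}\cdot H^j\cdot j!\,\bigl(1+(2H)^j/p^2\bigr)\le(4j)^j .
\]
Plancherel, H\"older and Hausdorff--Young now give
\[
\EE_\lambda[|\mc T\phi|^2]\le4j\Bigl(\sum_\chi|\hat\phi(\chi)|^{2j/(j-1)}\Bigr)^{1-1/j}\le4j\,\EE_\lambda\bigl[|\phi|^{2j/(j+1)}\bigr]^{1+1/j}.
\]
Take $\phi=|f_{Z/H}(\xi,\cdot)|^3$. Then $|\mc Tf_{Z/H}|^3\le\mc T\phi$ by convexity, and $6j/(j+1)\ge4$. So Step 2 yields
\[
\EE_\lambda[|\mc Tf_{Z/H}(\xi,\lambda)|^6]\ll j\,\mu_p(Z/H)^{1+1/j}\ll(\log Z)H^{-1/8}\mu_p(Z/H).
\]
By H\"older over $p$ and \eqref{mu}, the quantity \eqref{holder} is $\ll Z^6H^{-1/48}\log Z$. Now sum over $H$.
\end{proof}

\section{New bounds on the error factor}\label{SEC:factor}

\subsection{Factorization}

Define the multiplicative function $b_\cc$ by $s_\cc=a_\cc*b_\cc$. For all $\cc\in\ZZ^6$, let
\[
\gamma_\cc(p)=(\bar\lambda_p-\lambda^\wedge_\cc(p))\one_{p\nmid\Delta(\cc)},\qquad\sum_ng_\cc(n)n^{-s}=\exp\Bigl(\sum_p\gamma_\cc(p)p^{-2s}\Bigr).
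\]
As a function of $\cc\bmod p$, the quantity $\gamma_\cc(p)$ is bounded and has mean exactly zero. The function $g_\cc$ is supported on squares. Let $\sigma_\cc$ be the restriction of $s_\cc$ to integers composed of primes dividing $\Delta(\cc)$. For $\cc\in\mc S$, define $r_\cc$ by
\[
b_\cc=g_\cc*\sigma_\cc*r_\cc .
\]
If $p\nmid\Delta(\cc)$, then multiplying out Euler factors with Proposition~\ref{local} gives, as in \cite[Proposition~7.2]{W},
\begin{equation}\label{goodb}
b_\cc(p)=0,\qquad b_\cc(p^2)=1-\lambda^\wedge_\cc(p)+O(p^{-1/2})=\gamma_\cc(p)+O(p^{-1/2}).
\end{equation}
So for a large constant $K$ we have $|g_\cc(k^2)|\le\tau_K(k)$ and $|r_\cc|\le r^*_\cc$. Here $\tau_K$ is the $K$-fold divisor function, and $r_\cc^*$ is the multiplicative function with $r^*_\cc(p)=0$ and $r^*_\cc(p^2)=Kp^{-1/2}$ for $p\nmid\Delta(\cc)$, and $r^*_\cc(p^l)=\tau_K(p^l)$ in all other cases.

Put $h_\cc=|\sigma_\cc|*r^*_\cc$. Then $h_\cc(n)\ge0$ is defined for all $\cc\in\ZZ^6$, and depends only on $\cc\bmod n$. Trivially $h_\cc(n),b_\cc(n)\ll n^4$. For $\cc\in\mc S(Z)$, Euler products and Rankin's trick give
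\begin{equation}\label{rankin}
\sum_mr^*_\cc(m)m^{-2/5}\ll Z^\eps,\qquad\#\{n\le Z^4:\sigma_\cc(n)\ne0\}\ll Z^\eps .
\end{equation}

For a multiplicative function $f$, write $f=f'*f''$, where $f'$ and $f''$ are the restrictions of $f$ to integers composed of primes $p\le y$ and $p>y$ respectively. In the rest of this section, $D$ and $E$ are dyadic and $O(Z^3)$, and all bounds are uniform in $t\in\RR$.

\subsection{Exterior squares at small primes}

\begin{lemma}\label{glemma}
We have $g'_\cc[D,t]\ll(\log2D)^K$ and $\norm{g'_\cc[D,t]}\ll D^{-\delta}$.
\end{lemma}

\begin{proof}
The first bound is clear. For the second, we begin by showing that if $1\le L\le Z$ and $|\xi_k|\le1$, then
\begin{equation}\label{LS}
\Bigl\lVert\sum_{L<k\le2L,\ k\text{ square-free}}\xi_k\,g_\cc(k^2)/k\Bigr\rVert^2\ll L^\eps(L^{-1}+L/Z).
\end{equation}
For square-free $k$ we have $g_\cc(k^2)=\prod_{p\mid k}\gamma_\cc(p)$. Each factor has mean zero, so this is a combination of characters $e^{2\pi i\cc\cdot\beta}$ with $\beta\in(\RR/\ZZ)^6$ of order exactly $k$. The sum in \eqref{LS} is thus $\sum_\beta z_\beta e^{2\pi i\cc\cdot\beta}$, over points $\beta$ with order in $(L,2L]$. By Parseval, $\sum|z_\beta|^2\ll L^{\eps-1}$.

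A finite subgroup $\Gamma$ of $(\RR/\ZZ)^6$ has $O(1+\rho|\Gamma|)$ elements within $\rho$ of $0$. Indeed, if one of them is nonzero, then its multiples include $\gg1/\rho$ points at mutual distance greater than $2\rho$. The translates of our set by these points are disjoint subsets of $\Gamma$.

Fix $\beta$. If $\beta'$ has order $k'\in(L,2L]$ and lies within $1/Z$ of $\beta$, then $k'\beta$ lies within $2L/Z$ of $0$. Taking $\Gamma$ to be generated by $\beta$, we get $O(1+L^2/Z)$ choices for $k'$, and each allows $O(1)$ points $\beta'$. Now majorize $[-Z,Z]^6$ by a nonnegative function of mass $O(Z^6)$ whose Fourier transform is supported on $[-1/Z,1/Z]^6$. Poisson summation bounds the left side of \eqref{LS} by $O(1+L^2/Z)\sum|z_\beta|^2$. This proves \eqref{LS}.

In $g'_\cc[D,t]$ we sum over $k^2\asymp D$, and we may assume that $D$ is large. The $k$ with $k/\sq(k)<D^{1/4}$ contribute $O(D^{\eps-1/8})$. For any other $k$, the integer $k/\sq(k)$ has either a prime factor in $[D^{1/8},y]$ or a divisor in $[D^{1/8},D^{1/4}]$. Choose one such divisor $k_1$, independently of $\cc$, and write $k=k_1k_2$. Then $D^{1/8}\le k_1\le y$ and $g_\cc(k^2)=g_\cc(k_1^2)g_\cc(k_2^2)$. Apply \eqref{LS} to the sum over $k_1$ for each $k_2$. The remaining terms then have norm
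\[
\ll D^\eps(D^{-1/8}+Z^{-\eta})^{1/2}\sum_{k_2\le D}\tau_K(k_2)/k_2\ll D^{-\delta}.\qedhere
\]
\end{proof}

\subsection{Bad moduli at small primes}

For $\cc\in\mc S^\circ(Z)$, let $d_j=\gcd(\sq(c_j),\Delta(\cc)^2)$ and $M_\cc=(d_1\cdots d_6)^{1/4}$. If $s_\cc(n)\ne0$, then $\cub(n)\mid\Delta(\cc)^2$ by Proposition~\ref{local}(3). So Proposition~\ref{local}(4) gives
\begin{equation}\label{Mc}
n^{-1/2}|s_\cc(n)|\ll n^\eps M_\cc .
\end{equation}
The next two lemmas adapt ideas from \cite[proof of Proposition~9.9]{W}. We use the elementary bound
\begin{equation}\label{sqsum}
\sum_{0<|c|\le Z}\sq(c)^{1/2}\ll Z\log Z .
\end{equation}

\begin{lemma}\label{Mlemma}
If $\mc B\subseteq\mc S^\circ(Z)$ has density $O(\theta)$, where $Z^{-1}\le\theta\le1$, then $\norm{M_\cc\one_{\mc B}}^2\ll Z^\eps\theta^{1/7}$.
\end{lemma}

\begin{proof}
Let $R=\theta^{-2/7}$. The $\cc$ with all $d_j\le R$ contribute $O(R^3\theta)$. Suppose instead that $d_1>R$, say. Then $d_1$ divides $c_1$ and $\Delta_0^2$, where $\Delta_0=\Delta(0,c_2,\dots,c_6)$.

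If $\Delta_0\ne0$, then the sum of $d_1^{1/2}$ over such $c_1$ is $O(Z^{1+\eps}R^{-1/2})$, by the divisor bound. If $\Delta_0=0$, then $c_3,\dots,c_6$ leave $O(1)$ choices for $c_2$, and $d_2^{1/2}\le Z^{1/2}$. Apply \eqref{sqsum} to the other coordinates. The two cases contribute $O(Z^\eps(R^{-1/2}+Z^{-1/2}))$.
\end{proof}

\begin{lemma}\label{hlemma}
We have $\norm{h'_\cc[E]}_\circ\ll E^{-\delta}$ and $\langle h_\cc[E]^2\rangle\ll E^{-\delta}$.
\end{lemma}

\begin{proof}
Suppose first that $E\ge Z^{1/3}$. Expand $h'_\cc[E]$ into terms $|\sigma_\cc(n)|r^*_\cc(m)(nm)^{-1/2}$ with $nm\asymp E$. If $n<Z^{1/7}$, then $m\gg Z^{1/6}$. By \eqref{rankin} and \eqref{Mc}, these terms total $O(Z^{\eps-1/60}M_\cc)$.

If $n\ge Z^{1/7}$, write $n=n_1n_2$, where $n_2$ collects the primes with $p^2\mid\Delta(\cc)$. In a nonzero term, $n_2\le q(\cc)^{3/2}$ by Proposition~\ref{local}(3). So if $q(\cc)<Z^{1/21}$, then $n_1\ge Z^{1/14}$. Since $s_\cc(n_1)\ll Z^\eps$ by Lemma~\ref{degen}(2), we conclude that
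\[
h'_\cc[E]\ll Z^\eps M_\cc\bigl(Z^{-1/60}+\one_{q(\cc)\ge Z^{1/21}}\bigr).
\]
Lemmas~\ref{smallsq} and~\ref{Mlemma} now give the first bound in this range.

Next, $h_\cc[E]^2$ is a sum of nonnegative functions of $\cc$, each with a period $m\le4E^2$. Let $E$ be large, and take $Z=E^3$ and $\eta=1/10$. Then $h_\cc[E]=h'_\cc[E]$. Each class modulo $m$ contains $\gg(Z/m)^6$ points of $\mc S^\circ(Z)$, because $c_1\cdots c_6\Delta(\cc)$ vanishes at only $O((Z/m)^5)$ of its points in the box. So the second bound follows from the case just treated.

Finally, if $E<Z^{1/3}$, then periodicity gives $\norm{h'_\cc[E]}^2\ll\langle h_\cc[E]^2\rangle$.
\end{proof}

\begin{proposition}\label{bsmall}
We have $\norm{b'_\cc[D,t]}_\circ\ll D^{-\delta}$ and $\sum_D\norm{\one_{\mc X}\,b'_\cc[D,t]}\ll(\log Z)^{-5/2}$.
\end{proposition}

\begin{proof}
By \eqref{sep},
\begin{equation}\label{gh}
b'_\cc[D,t]\ll\sum_{D_1E\asymp D}h'_\cc[E]\int_\RR\frac{d\tau}{(1+|\tau|)^2}\,|g'_\cc[D_1,t+\tau]| .
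\end{equation}
Bound one factor pointwise and the other in norm. By Lemmas~\ref{glemma} and~\ref{hlemma}, each term has norm $\ll\min(D^\eps E^{-\delta},E^5D_1^{-\delta})$ on $\mc S^\circ(Z)$. Since $D_1E\asymp D$, the first claim follows.

For a large constant $B$, the $D>(\log Z)^B$ therefore contribute $O((\log Z)^{-3})$ to the second sum. For the other $D$, the factor $g'_\cc$ in \eqref{gh} is at most $(\log\log Z)^{O(1)}$. So it suffices to bound $\norm{\one_{\mc X}h_\cc[E]}$ for $E\ll(\log Z)^B$.

The set $\mc X\setminus\mc R$ contributes $O(E^5H_0^{-1/100})$ by Proposition~\ref{largesq}, which is negligible. By the upper bound sieve in each coordinate, a class to a modulus $m\le4E^2<H_0$ contains $\ll(Z/m)^6(\log H_0/\log Z)^6$ points of $\mc R\cap[-Z,Z]^6$. Hence
\[
\norm{\one_{\mc R}h_\cc[E]}^2\ll(\log H_0/\log Z)^6\langle h_\cc[E]^2\rangle\ll(\log\log Z)^{12}(\log Z)^{-6}.
\]
Summing over $E$ and $D$ proves the second claim.
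\end{proof}

Since $b'_\cc[1,t]=1$, the set $\mc X$ has density $o(1)$. By Lemma~\ref{degen}(1), so does $\mc S(Z)\setminus\mc G$.

\subsection{Large primes}

On integers $d\ll Z^3$, the function $g''_\cc$ is supported on $1$ and the squares of primes $p>y$, because $y^4\ge Z^{18/5}$.

\begin{lemma}\label{blarge}
With sums over $d\ll Z^3$, we have
\[
\sum_d\frac{|b''_\cc(d)|}{d^{1/2}}\ll1\quad(\cc\in\mc X\cup\mc G),\qquad\sum_d\frac{|b''_\cc(d)-g''_\cc(d)|}{d^{1/2}}\ll y^{-1/2}\quad(\cc\in\mc G).
\]
\end{lemma}

\begin{proof}
Each $d$ has at most three prime factors. By multiplicativity, it suffices to prove both bounds for the sums over prime powers $p^l\ll Z^3$. Here $l\le3$, and $p\le Z^{7/4}$ if $l\ge2$.

For $p\nmid\Delta(\cc)$, use \eqref{goodb}, the bound $b_\cc(p^3)\ll1$, and $\sum_{y<p\le Z^{7/4}}1/p\ll1$. Only $O(1)$ primes $p>y$ divide $\Delta(\cc)$. They are nondegenerate and have $\gamma_\cc(p)=0$. For these primes, Proposition~\ref{local} and Lemma~\ref{degen} give $b_\cc(p^l)\ll p^{l/2}$, and $b_\cc(p^l)\ll1$ if $\cc\in\mc G$.
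\end{proof}

\section{Exterior squares beyond the large sieve}\label{SEC:poisson}

\begin{proposition}\label{poisson}
Fix a smooth function $W$ supported on $[-1,1]^6\times[1/2,2]$. Let $p>Z^{1+\eta}$ be prime, and let $M\ge1/2$ with $M\asymp Z^3/p^2$. Then
\[
Z^{-6}\sum_{\cc\in\ZZ^6}\gamma_\cc(p)\sum_ns_\cc(n)n^{-1/2}\,W(\cc/Z,n/M)\ll Z^{-\eta}.
\]
\end{proposition}

\begin{proof}
Write $\gamma_\cc(p)=\sum_{\xx\bmod p}\hat\gamma(\xx)e_p(\cc\cdot\xx)$. We have $\hat\gamma(\bm0)=0$, and $\hat\gamma$ is invariant under $\FF_p^\times$. So Parseval gives $\hat\gamma(\xx)\ll p^{-1/2}$ for all $\xx$.

Let $\pi$ be the smooth proper family of the $V_\cc$ over the locus $\Delta\ne0$. Apply Theorem~\ref{strat} to the constant sheaf and to $(\bigwedge^2R^3\pi_*\QQ_\ell)(3)$, whose trace function is $\lambda^\wedge_\cc(p)$, and take the union of the two stratifications. We get $\hat\gamma(\xx)\ll p^{(j-6)/2}$, where $j\le5$ is largest with $\xx\in Y_j(\FF_p)$.

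By definition, $s_\cc(n)=n^{-7/2}\sum_{\xx\bmod n}R_n(F(\xx))e_n(\cc\cdot\xx)$, where $R_n$ is the Ramanujan sum. These coefficients are also invariant under scaling by units. Since $n<p$, the Chinese remainder theorem gives
\[
\gamma_\cc(p)s_\cc(n)=n^{-7/2}\sum_{\xx\bmod pn}\hat\gamma(\xx)R_n(F(\xx))\,e_{pn}(\cc\cdot\xx).
\]
Put $Y=Z^{2+\eps}/p$, so that $1\le Y\le p$. After Poisson summation in $\cc$, the frequencies $|\xx|>Y$ are negligible. As $|R_n(m)|\le\gcd(n,m)$, our sum is
\[
\ll Z^{-1}+M^{-4}\sum_{|\xx|\le Y}|\hat\gamma(\xx)|\sum_{n\le2M}\gcd(n,F(\xx)).
\]
The inner sum is $O(Z^\eps M)$ if $F(\xx)\ne0$, and $O(M^2)$ otherwise. There are $O(Y^{6-j})$ vectors $|\xx|\le Y$ whose reduction lies in $Y_j(\FF_p)$. By the divisor bound, $O(Y^{4+\eps})$ vectors have $F(\xx)=0$. Put $v=Y/p^{1/2}$ and sum over $0\le j\le5$. Apart from the term $Z^{-1}$, we obtain
\[
\ll Z^\eps\bigl(M^{-3}v^6+M^{-2}v^4+M^{-2}v\bigr)\ll Z^\eps\bigl((Z/p)^3+(Z/p)^2+p^{5/2}Z^{-4}\bigr).
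\]
This suffices, since $Z^{1+\eta}<p\ll Z^{3/2}$.
\end{proof}

\section{Delta endgame}\label{SEC:end}

From now on, assume Conjecture~\ref{M2}. After enlarging $Z$ by a constant factor, it gives
\begin{equation}\label{a}
\norm{a_\cc[N_1,t]}\ll(1+|t|)^{A/2}\qquad(1\le N_1\ll Z^3).
\end{equation}
Fix an integer $J\ge A/2+2$. Then the integrals in \eqref{sep} converge after \eqref{a} is inserted, and we leave them implicit. Given smooth weights $W_\cc$ supported on $[1/2,2]$, write
\[
T_\cc^N(f)=\sum_nf(n)n^{-1/2}W_\cc(n/N).
\]

\subsection{Sharp bounds}

\begin{proposition}\label{core}
Let $Z\ge2$ and $1/2\le N\le Z^3$. Suppose that $|W_\cc^{(j)}|\le\omega_\cc\le1$ for $0\le j\le J$. Then
\[
\EE_Z\bigl[|T^N_\cc(s_\cc)|\bigr]\ll\EE_Z[\omega_\cc]^\delta+(\log Z)^{-3/2}.
\]
For large $Z$, the $\cc\notin\mc G$ contribute $O((\log Z)^{-3/2})$.
\end{proposition}

\begin{proof}
We may assume that $Z$ is large. Take $\eta=1/10$.

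\emph{Case 1: $\cc\in\mc D$, or $c_1\cdots c_6=0$.}
Apply \eqref{sep} to $a_\cc*b_\cc$, with $N_1D\asymp N$. By \eqref{rankin},
\[
b_\cc[D,t]\ll Z^\eps\max_{n\le2D}n^{-1/2}|s_\cc(n)| .
\]
The set $\mc D$ has density $O(Z^{-1/2})$. So by Cauchy--Schwarz, \eqref{a}, \eqref{Mc} and Lemma~\ref{Mlemma}, it contributes $O(Z^{-\delta})$.

Now consider the $\cc$ with exactly $i\ge1$ vanishing coordinates. By Proposition~\ref{local}(4) and \eqref{sqsum}, the norm of $b_\cc[D,t]$ on this set is $\ll Z^\eps(D^{1/3}/Z)^{i/2}\ll Z^\eps N_1^{-1/6}$. If $N_1\ge Z$, we use \eqref{a}. If $N_1<Z$, we use the trivial bound $O(Z^\eps(N_1/Z)^{1/2})$ for the norm of $a_\cc[N_1,t]$ on this set. Either way the contribution is $O(Z^{\eps-1/6})$.

\emph{Case 2: $\cc\in\mc X$.}
Apply \eqref{sep} to $a_\cc*b'_\cc*b''_\cc$, with $N_1DE\asymp N$. Lemma~\ref{blarge} gives $b''_\cc[E,t]\ll1$, and there are $O(\log Z)$ values of $E$. By Cauchy--Schwarz, \eqref{a} and Proposition~\ref{bsmall}, the contribution is $O((\log Z)^{-3/2})$.

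\emph{Case 3: $\cc\in\mc G$.}
Use the same decomposition. Lemma~\ref{blarge} and Chebyshev's bound now give $b''_\cc[E,t]\ll\one_{E=1}+1/\log Z$, whose sum over $E$ is $O(1)$. So the contribution is
\[
\ll\sum_D\sup_t\norm{\omega_\cc\,b'_\cc[D,t]}_\circ\ll\sum_D\min\bigl(D^{-\delta},D^5\,\EE_Z[\omega_\cc]^{1/2}\bigr).
\]
This is $O(\EE_Z[\omega_\cc]^\delta)$ with a smaller $\delta$.
\end{proof}

\begin{proposition}\label{tails}
Let $\Omega$ be smooth, satisfy \eqref{Omega} and vanish for large $r$. Then $\Sigma_Z(\Omega)\ll1$. If $\rho>0$ is small and $\Omega$ also vanishes on the region $r\ge\rho$, $|\uu|\le1/\rho$, then
\[
\Sigma_Z(\Omega)\ll\rho^\delta+(\log Z)^{-1/2}.
\]
\end{proposition}

\begin{proof}
Insert $\nu(n/N)$ for dyadic $N\ll Z^3$, and let $r=N/Z^3$. For $i\ge1$ put $C=2^iN^{1/3}$ and $U=C/Z$. Split $\mc S$ into the box $|\cc|\le C$ for $i=1$ and the shells $C/2<|\cc|\le C$ for $i\ge2$. On each piece we apply Proposition~\ref{core}, with $C$ in place of $Z$, to a constant multiple of $W_\cc(x)=\nu(x)\Omega(\cc/Z,rx)$.

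Let $i=1$. By \eqref{Omega}, the derivatives of $W_\cc$ are $O(r^{-2}\omega_\cc)$, where $\omega_\cc=(1+Z^2|\cc|/N)^{-2}$. Here $Z^{-6}C^6r^{-2}\asymp1$ and $\EE_C[\omega_\cc]\ll r^{4/3}$. If $N>Z$, the piece is therefore $\ll r^\delta+(\log Z)^{-3/2}$. If $N\le Z$, then $\omega_\cc\le Z^{-2}$, and the piece is $O(Z^{-2})$.

Let $i\ge2$. Since $U/r\ge r^{-2/3}$, the derivatives are $O(U^{-2}(1+U)^{-5}\omega_\cc)$, where $\omega_\cc=(1+r^{-2/3}|\Delta(\cc/C)|)^{-1}$. We have $\omega_\cc\le r^{1/3}$ unless $|\Delta(\cc/C)|\le r^{1/3}$. In that case $c_1/C$ lies within $O(r^{1/144})$ of one of $48$ roots determined by the other coordinates. Hence $\EE_C[\omega_\cc]\ll r^{1/144}+C^{-1}$, and the piece is
\[
\ll U^4(1+U)^{-5}\bigl(r^\delta+(\log C)^{-3/2}\bigr)\ll\min(U,U^{-1})\bigl(r^\delta+(\log Z)^{-3/2}\bigr).
\]

Summing over $i$ and over the $O(\log Z)$ values of $N$ gives $O(1)$. Under the extra hypothesis, only pieces with $r\le2\rho$ or $U\ge1/\rho$ occur. This gives the second bound.
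\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Propositions~\ref{delta} and~\ref{tails} give $E_{F,w}(X)\ll X^3$. Now let $F=x_1^3+\dots+x_6^3$. Choosing a suitable clean $w\ge0$, we see that $\sum_{X/2<|x|\le X}e^{2\pi i\theta x^3}$ has $L^6([0,1])$-norm $O(X^{1/2})$. The triangle inequality over dyadic ranges gives $N_F(X)\ll X^3$.

If $S$ has positive lower density, then by Cauchy--Schwarz, $F_0$ takes $\gg X^6/N_F(X)\gg X^3$ values on $(S\cap[0,X])^3$ for large $X$. These values lie in $[0,3X^3]$.
\end{proof}

\subsection{Cancellation}

\begin{proposition}\label{cancel}
Assume also Conjecture~\ref{M1}. Then $\Sigma_Z(\Omega)\to0$ for each $\Omega\in C_c^\infty(\RR^6\times\RR_{>0})$.
\end{proposition}

\begin{proof}
Use a partition of unity in $r$, and rescale $Z$ by a constant. It then suffices to show that $\EE_Z[T^N_\cc(s_\cc)]\to0$ for $N=r_0Z^3$ and $W_\cc(x)=W(\cc/Z,x)$. Here $r_0\in(0,1]$ is fixed and $W$ is as in Proposition~\ref{poisson}.

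Fix $\eta$. In this proof the $o(1)$ terms may depend on $\eta$, but $\delta$ and the implied constants do not. For $D\le Z^{1/2}$, the sum $b'_\cc[D,t]$ is independent of $\eta$. So for fixed $D_0>0$, Proposition~\ref{bsmall} gives
\begin{equation}\label{uniform}
\sum_{D_0<D\ll Z^3}\sup_t\norm{b'_\cc[D,t]}_\circ\ll D_0^{-\delta}+o(1).
\end{equation}

By Proposition~\ref{core}, we may restrict to $\cc\in\mc G$. By \eqref{sep}, \eqref{a}, \eqref{uniform} and Lemma~\ref{blarge}, replacing $b''_\cc$ with $g''_\cc$ then costs $O(y^{-1/2}\log Z)$. Thus
\begin{equation}\label{split}
\begin{split}
\EE_Z[T^N_\cc(s_\cc)]={}&\EE_Z[\one_{\mc G}T_\cc^N(a_\cc*b'_\cc)]\\
&+\sum_{y<p\le\sqrt{2N}}\frac1p\,\EE_Z\bigl[\one_{\mc G}\gamma_\cc(p)\,T_\cc^{N/p^2}(a_\cc*b'_\cc)\bigr]+o(1).
\end{split}
\end{equation}

\emph{The first term.}
By \eqref{sep}, \eqref{a} and \eqref{uniform}, the dyadic pieces of $b'_\cc$ with $D>D_0$ contribute $O(D_0^{-\delta})+o(1)$. What remains is a fixed linear combination of the means
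\[
\EE_Z[\one_{\mc G}\,b_\cc(d)\,T_\cc^{N/d}(a_\cc)],\qquad d\le2D_0 .
\]
For fixed $d$, the coefficient $b_\cc(d)$ is bounded, and is determined by $\cc\bmod d$ and the factors $L_p(s,V_\cc)$ with $p\mid d$. Recall that the complement of $\mc G$ has density $o(1)$. So for each $\eps$, Proposition~\ref{local}(5) provides a periodic function $\phi$, independent of $Z$, with $\norm{\one_{\mc G}b_\cc(d)-\phi}\le\eps+o(1)$.

We have $\norm{T^{N/d}_\cc(a_\cc)}\ll1$ by \eqref{sep} and \eqref{a}, and $\EE_Z[\phi\,T^{N/d}_\cc(a_\cc)]\to0$ by Conjecture~\ref{M1}. Hence each of the means tends to $0$. Letting $D_0\to\infty$, we see that the first term of \eqref{split} is $o(1)$.

\emph{The primes $p\le Z^{1+\eta}$.}
Each mean in the sum over $p$ is $O(1)$, by \eqref{sep}, \eqref{a} and \eqref{uniform}. By Mertens' theorem, these primes contribute $O(\eta)+o(1)$.

\emph{The primes $p>Z^{1+\eta}$.}
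Here $2N/p^2\le y$, and $a_\cc*b'_\cc$ agrees with $s_\cc$ on $[1,y]$. By the last assertion of Proposition~\ref{core}, removing $\one_{\mc G}$ changes each mean by $O((\log Z)^{-3/2})$. We may then sum over all $\cc\in\ZZ^6$, since $\gamma_\cc(p)=0$ when $\Delta(\cc)=0$. Proposition~\ref{poisson} shows that each mean is $o(1)$, uniformly in $p$. As $\sum1/p\ll1$, these primes contribute $o(1)$.

Altogether $\limsup_{Z\to\infty}|\EE_Z[T^N_\cc(s_\cc)]|\ll\eta$. Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $w$ be clean, and take $\Omega$ from Proposition~\ref{delta}. Fix $\chi_1\in C_c^\infty(\RR^6)$ equal to $1$ on $[-1,1]^6$, and a smooth $\chi_2$ equal to $0$ on $(0,1/2]$ and to $1$ on $[1,\infty)$. Put $\chi(\uu,r)=\chi_1(\rho\uu)\chi_2(r/\rho)$.

Proposition~\ref{cancel} applies to $\chi\Omega$. The function $(1-\chi)\Omega$ satisfies \eqref{Omega} uniformly in $\rho$, so Proposition~\ref{tails} applies to it. Hence $\limsup_{X\to\infty}|E_{F,w}(X)|/X^3\ll\rho^\delta$. Letting $\rho\to0$ proves the first claim.

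Now let $F=x_1^3+\dots+x_6^3$. We finish as in \cite[\S10.3]{W}. Any $w\in C_c^\infty(\RR^6)$ is the sum of a clean weight and a weight $w_2$, with $|w_2|\le|w|$, supported where $\min|x_i|\le\rho$. By H\"older's inequality and Theorem~\ref{T1}, the number of zeros of $F$ with $w_2(\xx/X)\ne0$ is $O(\rho^{1/2}X^3)$ for $X\ge1/\rho$. The same bound holds for the sum over the subspaces $L$, and $\sigma_{\infty,F,w_2}\to0$ as $\rho\to0$. So $E_{F,w}(X)=o(X^3)$.

Finally, we apply \cite[Theorem~1.1]{WP}, which builds on work of Diaconu \cite{Di}. It states that if $E_{F,w}(X)=o(X^3)$ for all clean $w$, then the integers $a\not\equiv\pm4\bmod9$ outside $F_0(\ZZ^3)$ have density $0$.
\end{proof}

\begin{thebibliography}{BKW}

\bibitem[Bh]{Bh} M.~Bhargava, \emph{The geometric sieve and the density of squarefree values of invariant polynomials}, arXiv:1402.0031.

\bibitem[BKW]{BKW} D.~Bonolis, E.~Kowalski and K.~Woo, \emph{Stratification theorems for exponential sums in families}, arXiv:2506.18299.

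\bibitem[BGW]{BGW} T.~Browning, J.~Glas and V.~Y.~Wang, \emph{Sums of three cubes over a function field}, arXiv:2402.07146.

\bibitem[Di]{Di} S.~Diaconu, \emph{On admissible integers of cubic forms}, Senior Thesis, Princeton University, 2019.

\bibitem[DFI]{DFI} W.~Duke, J.~B.~Friedlander and H.~Iwaniec, \emph{Bounds for automorphic $L$-functions}, Invent. Math. \textbf{112} (1993), 1--8.

\bibitem[FK]{FK} \'E.~Fouvry and N.~Katz, \emph{A general stratification theorem for exponential sums, and applications}, J. Reine Angew. Math. \textbf{540} (2001), 115--166.

\bibitem[HB1]{HB1} D.~R.~Heath-Brown, \emph{A new form of the circle method, and its application to quadratic forms}, J. Reine Angew. Math. \textbf{481} (1996), 149--206.

\bibitem[HB2]{HB2} D.~R.~Heath-Brown, \emph{The circle method and diagonal cubic forms}, Philos. Trans. R. Soc. Lond. Ser. A \textbf{356} (1998), 673--699.

\bibitem[Ho1]{Ho2} C.~Hooley, \emph{On Waring's problem}, Acta Math. \textbf{157} (1986), 49--97.

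\bibitem[Ho2]{Ho3} C.~Hooley, \emph{On Hypothesis $K^*$ in Waring's problem}, in Sieve methods, exponential sums, and their applications in number theory, Cambridge Univ. Press, 1997, 175--185.

\bibitem[KL]{KL} N.~Katz and G.~Laumon, \emph{Transformation de Fourier et majoration de sommes exponentielles}, Publ. Math. IH\'ES \textbf{62} (1985), 145--202.

\bibitem[Ki]{Ki} M.~Kisin, \emph{Local constancy in $p$-adic families of Galois representations}, Math. Z. \textbf{230} (1999), 569--593.

\bibitem[Va]{Va} R.~C.~Vaughan, \emph{On Waring's problem for cubes}, J. Reine Angew. Math. \textbf{365} (1986), 122--170.

\bibitem[W1]{W} V.~Y.~Wang, \emph{Sums of cubes and the Ratios Conjectures}, arXiv:2108.03398 (numbering follows the 2023 version).

\bibitem[W2]{WL} V.~Y.~Wang, \emph{Diagonal cubic forms and the large sieve}, arXiv:2108.03395.

\bibitem[W3]{WS} V.~Y.~Wang, \emph{Special cubic zeros and the dual variety}, arXiv:2108.03396.

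\bibitem[W4]{WP} V.~Y.~Wang, \emph{Prime Hasse principles via Diophantine second moments}, J. Assoc. Math. Res. \textbf{3} (2025), 1--26.

\bibitem[Wo]{Wo} T.~D.~Wooley, \emph{Sums of three cubes, II}, Acta Arith. \textbf{170} (2015), 73--100.

\end{thebibliography}

\end{document}
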